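# Which multipartite concurrences are entanglement monotones?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for any number of parties, all generalized concurrences that are monotones under local operations and classical communication (LOCC). Their squares are exactly the nonnegative combinations of bipartite linear entropies, contrary to what numerical work on four qubits had suggested. Further monotones exist when the local dimensions are bounded. We derive a dimension-dependent criterion, which gives the numerically observed threshold exactly. We also classify the monotone concurrences of four qubits, and of four qudits of every sufficiently large even dimension.

## I. Introduction

A useful entanglement measure has to be computable, and it must not increase under LOCC. The generalized concurrences of Mintert, Kuś and Buchleitner [1] are easy to compute, since for pure states they are fixed by one observable on two copies. For an $N$-partite state they read

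$$
C(\psi)=2\sqrt{\langle\psi|\langle\psi|\mathcal A|\psi\rangle|\psi\rangle},\qquad 
\mathcal A=\sum_{s}p_s\,P_{s_1}\otimes\dots\otimes P_{s_N}. \tag{1}
$$

Here $P_\pm$ project on the symmetric and antisymmetric subspaces of two copies of a party, and $p_s\ge0$. The sum runs over sign patterns with a nonzero even number of minus signs. Mixed states are treated by the convex roof. In terms of the reduced states $\rho_V$ of the subsets $V\subseteq\mathbf N=\{1,\dots,N\}$,

$$
C^2=2^{2-N}\sum_V\alpha_V\operatorname{Tr}\rho_V^2,\qquad \alpha_V=\sum_sp_s\prod_{j\in V}s_j . \tag{2}
$$

Demkowicz-Dobrzański, Buchleitner, Kuś and Mintert [2] showed that $C$ is an entanglement monotone if

$$
\alpha_V\le0\quad\text{for all }V\ne\varnothing,\mathbf N. \tag{3}
$$

They proved necessity for $N\le3$, and for one-element sets $V$. For four qubits they located numerically a threshold well outside the region (3), and concluded that concurrences with some $\alpha_V>0$ are probably monotones too.

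Later work settled the single terms of Eq. (1). Eltschka and Siewert [3] showed that $P_-^{\otimes N}$, with even $N\ge4$, gives a monotone in local dimension at most three but not beyond. No other single product of projectors does so [4]. Related classifications concern individual higher-degree invariants [5], and linear combinations of von Neumann entropies under local operations without communication [6]. To our knowledge, general concurrences have remained unclassified for $N\ge4$, even for four qubits.

We prove that (3) is necessary for every $N$, and extend this to nonlinear functions of the purities (Sec. IV A). We then turn to bounded dimensions, where we give a sufficient condition weaker than (3) and compute the threshold of Ref. [2] (Secs. IV B and IV C). Four parties of equal dimension are treated by a sharp inequality for partial traces of low-rank operators (Sec. V). For general $N$, the fixed-dimension problem contains the existence problem of absolutely maximally entangled states (Sec. VI).

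## II. Monotones on a given Hilbert space

Let $\mathcal H=\mathcal H_1\otimes\dots\otimes\mathcal H_N$ have local dimensions $d_j\ge2$, and put $d_T=\prod_{j\in T}d_j$. For an operator $X$, we write $X_V$ for its partial trace over the parties outside $V$, so that $X_\varnothing=\operatorname{Tr}X$. The Hilbert–Schmidt, trace and operator norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. Identity factors are often omitted.

A *cut* is an unordered pair $\{V,\bar V\}$ of nonempty complementary sets. Put $\beta_V=-\alpha_V$. Since $\alpha_V=\alpha_{\bar V}$ and $\sum_V\alpha_V=0$, a normalized state has $C^2=2^{3-N}Q$, where

$$
Q(\psi)=\sum_{\rm cuts}\beta_V\,(1-\operatorname{Tr}\rho_V^2). \tag{4}
$$

Inverting Eq. (2) gives

$$
p_s=2^{2-N}\sum_{\text{cuts with }\prod_{j\in V}s_j=-1}\beta_V . \tag{5}
$$

We call $C$ *monotone on $\mathcal H$* if

$$
\sum_m q_m\,C(\psi_m)\le C(\psi) \tag{6}
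$$

whenever a measurement by one party turns $\psi\in\mathcal H$ into pure states $\psi_m$ with probabilities $q_m$. Ancillas are allowed: local ranks never grow, so each $\psi_m$ is locally isometric to a vector of $\mathcal H$. By the usual argument [7], Eq. (6) is equivalent to LOCC monotonicity of the convex roof for initial states on $\mathcal H$. An *entanglement monotone* in the sense of Ref. [2] is monotone on every $\mathcal H$.

## III. Two simple criteria

Fix the measuring party $i$, and label each cut by the side $V$ that does not contain $i$.

### A. A sufficient criterion

For Hermitian operators $X$ on the other $N-1$ parties, define

$$
g_i(X)=\sum_{\varnothing\ne V\subseteq\mathbf N\setminus\{i\}}\beta_V\|X_V\|^2. \tag{7}
$$

*If $g_i(X)\ge0$ for every traceless $X$ of rank at most $d_i$, then Eq. (6) holds for all measurements of party $i$.*

*Proof.* This is Vidal's concavity argument [7], restricted to a fixed support. The reduced states of the other parties satisfy $\rho=\sum_mq_m\rho^{(m)}$. They all lie in the support of $\rho$, which has dimension at most $d_i$. On states within this support, $Q=\sum\beta_V-g_i$ is nonnegative. It is also concave, because its second derivative in an admissible direction $X$ is $-2g_i(X)$. Hence $\sqrt Q$ is concave there. ∎

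### B. A necessary criterion

Choose a nonempty set $S\not\ni i$, and let $R$ consist of the parties outside $S\cup\{i\}$. Let $\varphi$ be a pure state of $R$ and a register of party $i$, with reduced state $\omega$ on $R$. With $|\mathrm{GHZ}\rangle=(|0\dots0\rangle+|1\dots1\rangle)/\sqrt2$, consider

$$
\psi=|\mathrm{GHZ}\rangle_{S\cup\{i\}}\otimes\varphi\;\longrightarrow\;
\psi'=|\mathrm{GHZ}\rangle_S\otimes|0\rangle_i\otimes\varphi . \tag{8}
$$

This conversion is deterministic. Party $i$ measures $\sigma_x$ on its qubit and resets it. For the outcome $-1$, one member of $S$ applies $\sigma_z$.

*The conversion (8) changes $Q$ by*

$$
Q(\psi)-Q(\psi')=\frac12\sum_{T\subseteq R}\beta_{S\cup T}\operatorname{Tr}\omega_T^2 . \tag{9}
$$

*Proof.* For $V\not\ni i$, both reduced states factorize over $V\cap S$ and $V\cap R$. The second factor does not change. The first does not change either, unless $V\supseteq S$, in which case its purity rises from $1/2$ to $1$. ∎

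A monotone must make (9) nonnegative. In particular, for $\varphi=k^{-1/2}\sum_{m=1}^k|m\dots m\rangle$ we have $\operatorname{Tr}\omega_T^2=1/k$ for all $T\neq\varnothing$. Therefore

$$
\beta_S+\frac1k\sum_{\varnothing\ne T\subseteq R}\beta_{S\cup T}\ge0 \tag{10}
$$

is necessary whenever all local dimensions are at least $2k$. Up to local unitaries, the counterexamples of Ref. [2] are the case $R=\varnothing$ and the case $N=4$, $|S|=k=2$.

## IV. Monotonicity for any number of parties

### A. Unrestricted dimensions

**Theorem 1.** *For every $N$ the following are equivalent:*

1. *$\alpha_V\le0$ for all $V\neq\varnothing,\mathbf N$;*
2. *$C$ is an entanglement monotone;*
3. *$C$ never increases in a deterministic LOCC conversion between pure states.*

*Proof.* The first statement implies the second by Ref. [2], or by Sec. III A. The second implies the third. The third gives Eq. (10) for all $S$ and $k$, and $k\to\infty$ yields $\beta_S\ge0$. ∎

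The same sign rule holds for nonlinear functions.

*Let $f$ be a function of the vector $\pi=(\operatorname{Tr}\rho_V^2)_{\rm cuts}$ that never increases in deterministic pure-state conversions, in any dimension. If $f$ is continuously differentiable near $\pi(\xi)$ for a state $\xi$, then all its partial derivatives at $\pi(\xi)$ are nonpositive.*

*Proof.* Give $\xi$ and the states in (8) orthogonal supports at every party. The state $\sqrt{1-q}\,\xi\oplus\sqrt q\,\psi$ has purity vector $(1-q)^2\pi(\xi)+q^2\pi(\psi)$. The Kraus operators $2^{-1/2}\mathbb 1\oplus|0\rangle\langle\pm|$ and the correction $\mathbb 1\oplus\sigma_z$ convert it deterministically into $\sqrt{1-q}\,\xi\oplus\sqrt q\,\psi'$.

By the mean value theorem, $f$ changes by
$$q^2\,\nabla f(\pi(\xi))\cdot[\pi(\psi')-\pi(\psi)]+o(q^2),$$
so the scalar product is nonpositive. As $k\to\infty$, the bracket tends to half the unit vector of the cut $S$. ∎

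### B. Bounded dimensions

**Theorem 2.** *Equation (6) holds for all measurements of party $i$, whatever $d_i$ is, if*

$$
\Lambda_{S,i}:=\sum_{T\subseteq R}\frac{\beta_{S\cup T}}{d_T}\ge0\quad\text{for all nonempty }S\not\ni i. \tag{11}
$$

*If $d_i\ge\prod_{j\neq i}d_j$, this condition is also necessary.*

*Proof.* We use the decomposition by support familiar from quantum weight enumerators [8]. Expand a traceless $X$ in products of identities and traceless one-party operators, and collect the terms as

$$
X=\sum_{S\ne\varnothing}Y^S\otimes\mathbb 1_R/d_R .
$$

Here $Y^S$ acts on $S$, and its partial trace over any one party vanishes. Only terms with $S\subseteq V$ contribute to $X_V$, and they are mutually orthogonal. Thus $\|X_V\|^2=\sum_{S\subseteq V}\|Y^S\|^2/d_{V\setminus S}$, and

$$
g_i(X)=\sum_S\Lambda_{S,i}\|Y^S\|^2 .
$$

Sufficiency follows from Sec. III A. For necessity, take $\omega=\mathbb 1/d_R$ in Eq. (9). This requires only $d_i\ge2d_R$. ∎

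For $N\ge4$ and any finite dimensions, the conditions (11) for all $i$ admit concurrences that violate (3). For example, give one two-element set a small negative $\beta_V$ and all other cuts the coefficient one.

### C. The numerical threshold

For $N=4$ there are four coefficients $\beta_l$ of single parties and three coefficients of two-versus-two cuts. Define the cone

$$
\mathcal K(k)=\{\beta:\ \beta_l\ge0\ \text{ and }\ \beta_V+\beta_l/k\ge0\ \text{ for all }l\text{ and all }|V|=2\}. \tag{12}
$$

Reference [2] tested the inequality

$$
C(c_1\psi_1\otimes\eta_1+c_2\psi_2\otimes\eta_2)\ge|c_1|^2C(\psi_1)+|c_2|^2C(\psi_2), \tag{13}
$$

where $\eta_1,\eta_2$ are orthonormal flags attached to one party.

*Inequality (13) holds for all $\psi_1,\psi_2\in(\mathbb C^d)^{\otimes4}$ and all positions of the flags if and only if $\beta\in\mathcal K(d)$.*

*Proof.* The conditions (11) with $|S|=3$ and $|S|=2$ are those of $\mathcal K(d)$. They imply the conditions with $S=\{s\}$, because

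$$
\beta_s+\frac{\beta_{sj}+\beta_{sl}}{d}+\frac{\beta_i}{d^2}\ \ge\ \beta_s-\frac{\beta_s+\beta_i}{d^2}+\frac{\beta_i}{d^2}\ \ge\ 0 .
$$

Reading the flag is a local measurement, so Theorem 2 gives (13).

Conversely, take $\psi$ from (8) with $|S|=3$, or with $|S|=2$ and $\varphi$ maximally entangled in dimension $d$. It has the form in (13), with the $\sigma_x$ eigenstates as flags. Equation (9) then gives $\beta\in\mathcal K(d)$. ∎

The family studied in Ref. [2] has $\alpha_V=\kappa_1$ for one-element sets and $\alpha_V=\kappa_2$ for two-element sets, with $8\kappa_1+6\kappa_2=-14$. Our condition becomes

$$
-\frac{7d}{4d-3}\le\kappa_1\le0 . \tag{14}
$$

For $d=2$ the threshold is exactly the observed value $-2.8$. It moves to $-7/3$ for qutrits and tends to $-7/4$, where $\kappa_2=0$. The apparent extra monotones were thus an effect of the restriction to qubits.

## V. Example: four-partite monotones

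We now take $\mathcal H=(\mathbb C^d)^{\otimes4}$ without flags, so that the rank restriction in Sec. III A matters.

**Theorem 3.** *There is an absolute constant $d_0$ such that, for $d=2$ and for every even $d\ge d_0$, the concurrence is monotone on $(\mathbb C^d)^{\otimes4}$ if and only if $\beta\in\mathcal K(d/2)$. For every $d\ge2$, membership in $\mathcal K(\lfloor d/2\rfloor)$ is necessary, and membership in $\mathcal K(\min\{d,\,d/2+24\})$ is sufficient.*

The cone $\mathcal K(1)$ is generated by the seven cuts and by the vector with $\beta_l=1$ and $\beta_V=-1$ for $|V|=2$. This vector corresponds to $P_-^{\otimes4}$. Hence a four-qubit concurrence is monotone exactly when its square is a nonnegative combination of the seven linear entropies and the four-tangle $|\langle\psi^*|\sigma_y^{\otimes4}|\psi\rangle|^2$ of Ref. [9]. The same vector lies outside $\mathcal K(2)$, in agreement with Ref. [3].

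The theorem rests on the following inequality.

**Lemma.** *Let $X$ be a traceless Hermitian operator on three parties, of rank at most $d$. Put $k=d/2$ and*

$$
y=\|X_{12}\|^2+\|X_{13}\|^2+\|X_{23}\|^2,\qquad z=\|X_1\|^2+\|X_2\|^2+\|X_3\|^2 .
$$

*Then $y\le(k+24)\|X\|^2$. If $d=2$ or $d\ge d_0$, then*

$$
y\le k\,(\|X\|^2+z). \tag{15}
$$

*Proof of Theorem 3.* Necessity is Eq. (10). If $\beta\in\mathcal K(k')$ and $\beta_{\min}=\min_l\beta_l$, then

$$
g_i(X)\ge\beta_{\min}\,(\|X\|^2+z-y/k') .
$$

Sufficiency for $k'=d/2$ and $k'=d/2+24$ follows from the Lemma and Sec. III A. For $k'=d$, the conditions (11) were verified in Sec. IV C. ∎

The rest of this section proves the Lemma. We may scale $X\neq0$ so that $X=\rho-\sigma$, where $\rho$ and $\sigma$ are states with orthogonal supports.

### A. Rank two

Expanding each $2P_-$ as identity minus swap gives

$$
y-z-\|X\|^2=8\operatorname{Tr}\big[(X\otimes X)P_-^{\otimes3}\big].
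$$

For $d=2$, both $\rho$ and $\sigma$ are pure. The range of $P_-^{\otimes3}$ is antisymmetric under exchange of the copies, so $\rho\otimes\rho$ and $\sigma\otimes\sigma$ do not contribute. The two cross terms are nonpositive, which proves (15).

### B. Arbitrary rank

Let $|a\rangle\in\mathcal H_1\otimes\mathcal H_2$ and $|b\rangle\in\mathcal H_1\otimes\mathcal H_3$ be unit vectors. Denote their projectors by $a,b$ and their reduced states by $a_1,a_2,b_1,b_3$. On the three-party space, for any operator $Y$,

$$
\|ab\|_1\le1,\qquad \|(aY)_{j3}\|\le\|Y\|,\qquad\|(Ya)_{j3}\|\le\|Y\|\qquad(j=1,2). \tag{16}
$$

For the first bound, $ab$ has the same nonzero singular values as the product of the coefficient matrices of $\langle a|$ and $|b\rangle$. Both matrices have Hilbert–Schmidt norm one. The other bounds follow by duality, since an operator $O$ on parties $j,3$ obeys $\|Oa\|^2=\operatorname{Tr}[O^\dagger O(a_j\otimes\mathbb 1)]\le\|O\|^2$. Analogous bounds hold for $b$ on the pairs $12$ and $23$.

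Let $x_1,\dots,x_d$ be the nonzero eigenvalues of $X$, padded with zeros, and put $\gamma^2=\sum_m(|x_m|-1/k)^2$. Since $\sum_m|x_m|=2$,

$$
k\|X\|^2=2+k\gamma^2,\qquad \mu:=\|X\|_\infty\le1/k+\gamma . \tag{17}
$$

Let $\Theta(\rho)$ be the sum of the three two-party purities of $\rho$. Let $1-\delta$ be the largest eigenvalue among $\rho_{12},\rho_{13},\rho_{23}$. Define $\Theta(\sigma)$ and $\delta'$ in the same way for $\sigma$.

With $L=\rho_{12}+\rho_{13}+\rho_{23}$ we have $\Theta(\rho)=\operatorname{Tr}\rho L$, and therefore

$$
\Theta(\rho)^2\le\operatorname{Tr}\rho L^2\le(1-\delta)\,\Theta(\rho)+6\mu . \tag{18}
$$

Here the diagonal terms are $\operatorname{Tr}\rho_V^3$. Each of the six cross terms has modulus at most $\mu\|\rho_V\rho_W\|_1\le\mu$, by (16) and convexity.

It follows that $\Theta(\rho)\le1+6\mu$, and likewise for $\sigma$. Since $\operatorname{Tr}\rho_V\sigma_V\ge0$, we also have $y\le\Theta(\rho)+\Theta(\sigma)$. Thus

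$$
y-k\|X\|^2\le12/k+12\gamma-k\gamma^2\le48/k\le24\|X\|^2 ,
$$

which is the first claim of the Lemma.

### C. Large rank

Suppose that (15) fails, so that

$$
2+k\gamma^2+kz<y\le\Theta(\rho)+\Theta(\sigma). \tag{19}
$$

We derive a contradiction for large $k$. All constants in $O(\cdot)$ are absolute, and errors of operators are measured in Hilbert–Schmidt norm.

**1. Both states nearly factorize.** Equations (17)–(19) give $k\gamma^2+kz<12/k+12\gamma$. Hence $\gamma$, $\mu$ and $\sqrt z$ are $O(1/k)$. Moreover $\Theta(\rho),\Theta(\sigma)>1-6\mu$, so (18) gives $\Delta:=\delta+\delta'=O(1/k)$.

Label the parties so that $\rho_{12}|a\rangle=(1-\delta)|a\rangle$. Write

$$
\rho=a\otimes t+Z+Z^\dagger+\Omega,\qquad t=\langle a|\rho|a\rangle,\qquad Z=a\rho(1-a). \tag{20}
$$

Here $\Omega\ge0$ has trace $\delta$, $\|Z\|^2\le\mu\delta$, and $\|t\|\le\|\rho\|=O(k^{-1/2})$. We have $Z_{12}=0$ because $|a\rangle$ is an eigenvector, and $Z_3=0$ because $(1-a)a=0$. Using (16), we obtain for $j=1,2$

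$$
\rho_j=a_j+O(\delta),\qquad\rho_3=t+O(\delta),\qquad\rho_{j3}=\rho_j\otimes\rho_3+O\big(\sqrt{\delta/k}\big). \tag{21}
$$

The same statements hold for $\sigma$ and the pair that carries its eigenvalue $1-\delta'$.

If that pair is also $12$, then $\|X_{12}\|^2\le2-\Delta$ and
$$X_{j3}=X_j\otimes\rho_3+\sigma_j\otimes X_3+O\big(\sqrt{\Delta/k}\big).$$
So $y\le2-\Delta+O(z+\Delta/k)$, which contradicts (19) for large $k$. We may therefore assume $\sigma_{13}|b\rangle=(1-\delta')|b\rangle$. Put $t'=\langle b|\sigma|b\rangle$.

**2. The spectrum is nearly flat.** By (21),

$$
\|a_1-b_1\|+\|a_2-t'\|+\|b_3-t\|=O(\Delta+\sqrt z). \tag{22}
$$

Thus $\|a_1\|=\|a_2\|$ and $\|b_1\|=\|b_3\|$ are $O(k^{-1/2})$. Equation (21) now gives $\Theta(\rho)\le1-\delta+O(k^{-2})$, and likewise for $\sigma$. Returning to (19), we find

$$
\Delta=O(k^{-2}),\qquad\gamma+\sqrt z=O(k^{-3/2}).
$$

In particular, all $d$ numbers $|x_m|$ are at least $1/(2k)$, so that

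$$
|X|\le2kX^2 . \tag{23}
$$

Let $n$ and $n'$ be the ranks of $\rho$ and $\sigma$; then $n+n'=2k$. By (20), $\rho=a\otimes t+O(k^{-3/2})$. Recall the Hoffman–Wielandt inequality: the Euclidean distance between the ordered spectra of two Hermitian operators is at most their Hilbert–Schmidt distance. It shows that $t=E/k+O(k^{-3/2})$ for a projector $E$ of rank $n$ on party 3. Similarly, $t'=F/k+O(k^{-3/2})$ for a projector $F$ of rank $n'$ on party 2.

The operators $a_1,a_2$ have the same nonzero spectrum, and so do $b_1,b_3$. By (22), the spectra of $t$ and $t'$ therefore differ by $O(k^{-3/2})$. Hence $\sqrt{|n-n'|}/k=O(k^{-3/2})$, which forces $n=n'=k$.

**3. The nearest model operator.** Consider all operators

$$
K=(uA-vB)/k,\qquad A=a\otimes E,\qquad B=b\otimes F,
$$

with $u,v\ge0$, unit vectors $|a\rangle,|b\rangle$, and projectors $E,F$ of rank $k$. Choose all these data anew so that $D=X-K$ has minimal norm. The minimum exists, because $\operatorname{Tr}AB\le\operatorname{Tr}a_1b_1\le1$ makes $\|K\|$ grow with $u^2+v^2$. By step 2, $\|D\|=O(k^{-3/2})$.

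As $D$ has rank at most $4k$, we have $|u-v|=|\operatorname{Tr}D|\le\|D\|_1\le2\sqrt k\,\|D\|$. Comparing $\|K\|$ with $\|X\|$ then gives $u,v=1+O(1/k)$. Comparing their one-party reductions gives

$$
\zeta^2:=\|a_1-b_1\|^2+\|a_2-F/k\|^2+\|b_3-E/k\|^2=O(z+k\|D\|^2). \tag{24}
$$

Stationarity with respect to $\sqrt u\,|a\rangle$ and $E$ gives

$$
(AD)_{12}=0,\qquad[\langle a|D|a\rangle,E]=0 . \tag{25}
$$

The corresponding relations hold for $B$.

We claim that

$$
\|D_V\|=O(\|D\|)\qquad\text{for }|V|=2. \tag{26}
$$

Let $\Pi$ project on the range of $A+B$. Its rank is at most $2k$, so $\|\Pi-A-B\|^2\le2\operatorname{Tr}AB\le2$. Since $K\Pi^\perp=0$, Eq. (23) gives

$$
\|\Pi^\perp D\Pi^\perp\|_1\le\operatorname{Tr}\Pi^\perp|X|\le2k\|X\Pi^\perp\|^2\le2k\|D\|^2=O(\|D\|).
$$

Consequently $D$ equals
$$(A+B)D+D(A+B)-(A+B)D(A+B)$$
up to a term of trace norm $O(\|D\|)$, whose partial traces are also $O(\|D\|)$.

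On the pair $23$, each term of this expansion is bounded by (16). On the pair $12$, the terms $AD$, $DA$ and $ADA$ vanish by (25). Every other term begins or ends with $B$, and is bounded by the analogue of (16) for $b$. The pair $13$ is symmetric, and (26) follows.

**4. Expansion around the model operator.** Introduce the symmetric bilinear form

$$
w(Y,Y')=\sum_{V\subseteq\{1,2,3\}}(-1/k)^{3-|V|}\operatorname{Tr}Y_VY'_V .
$$

Forms of this type arise in the distillability problem for Werner states [10]; we need no result from that work. Since $X$ is traceless,

$$
k\|X\|^2-y+z/k=k\,w(X,X)=k\,w(D,D)+2k\,w(K,X)-k\,w(K,K). \tag{27}
$$

By (26) and the bound on $\operatorname{Tr}D$, we have $k\,w(D,D)\ge(k-O(1))\|D\|^2$.

For the other two terms, put

$$
A'=a\otimes E^\perp,\qquad h=(a_1+a_2-1/k)\otimes E^\perp,\qquad G=(a_1+|a_2-1/k|)\otimes E^\perp .
$$

Then $-G\le h\le G$ and $\|G\|_\infty\le2$. Evaluating the partial traces of $A$ gives

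$$
w(A,Y)=-\operatorname{Tr}A'Y+\tfrac1k\operatorname{Tr}hY . \tag{28}
$$

In particular $w(A,A)=0$, and likewise $w(B,B)=0$.

We next show that

$$
\operatorname{Tr}BA'\le2\zeta^2,\qquad\operatorname{Tr}BG\le3k\zeta^2 . \tag{29}
$$

From $b_1|b\rangle=b_3|b\rangle$ we get $\langle b|b_1\otimes E^\perp|b\rangle=\|b_3E^\perp\|^2\le\zeta^2$. The reduction of $E^\perp|b\rangle$ to party 1 has norm $\|E^\perp b_3E^\perp\|\le\zeta$, so replacing $b_1$ by $a_1$ costs at most $\zeta^2$. Hence
$$\operatorname{Tr}BA'\le\langle b|a_1\otimes E^\perp|b\rangle\le2\zeta^2 .$$
Furthermore,

$$
\operatorname{Tr}BG=k\langle b|a_1\otimes E^\perp|b\rangle+\operatorname{Tr}\big[E(E/k-b_3)\big]\;\operatorname{Tr}\big[F\,|a_2-1/k|\big].
$$

Each of the last two traces is at most $\sqrt k\,\zeta$ by the Cauchy–Schwarz inequality. This proves (29). Together with (28), it gives

$$
k\,w(K,K)=-\frac{2uv}{k}\,w(A,B)=O(\zeta^2/k).
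$$

It remains to bound the two terms of $w(A,X)$. Using (23), (29) and $AG^{1/2}=0$, we find

$$
\tfrac1k|\operatorname{Tr}hX|\le\tfrac1k\operatorname{Tr}G|X|\le2\|XG^{1/2}\|^2\le\frac{4v^2}{k^2}\operatorname{Tr}BG+8\|D\|^2=O(\zeta^2/k+\|D\|^2).
$$

For the other term, let $M=\langle a|X|a\rangle$, an operator on party 3. It is a compression of $X$, so it has at most $k$ positive eigenvalues. We also have

$$
\|\langle a|B|a\rangle\|_\infty\le\operatorname{Tr}a_1b_1\le(k^{-1/2}+\zeta)^2=O(1/k),
$$

and therefore $EME\ge E/(2k)$ for large $k$. The Schur complement of this $k$-dimensional block can thus have no positive eigenvalue. Hence

$$
\operatorname{Tr}A'X=\operatorname{Tr}E^\perp M\le2k\|EME^\perp\|^2=\frac{2v^2}{k}\|ABA'\|^2\le\frac{4v^2\zeta^2}{k}.
$$

The second equality uses (25), and the last inequality uses (29).

So $w(A,X)\ge-O(\zeta^2/k+\|D\|^2)$. Replacing $X$ by $-X$ and exchanging parties 2 and 3 gives the same lower bound for $-w(B,X)$. Since $k\,w(K,X)=u\,w(A,X)-v\,w(B,X)$, Eqs. (24) and (27) yield

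$$
k\|X\|^2-y\ge(k-O(1))\|D\|^2-O(z/k).
$$

For large $k$ the right side is at least $-kz$. This contradicts (19) and proves the Lemma. ∎

## VI. Fixed dimensions and many parties

A comparable description for every $N$ would determine all linear inequalities between purities. Let $R$ be a nonempty set of parties with given dimensions, and let

$$
\ell(\varphi)=\sum_{T\subseteq R}c_T\operatorname{Tr}\varphi_T^2
$$

be any real combination of the purities of a pure state of $R$. Add three qubits $s,t,i$, and put $S=\{s,t\}$. Define a coefficient for every cut by

$$
\beta_{S\cup T}=c_T+\lambda(\delta_{T,R}-\delta_{T,\varnothing})\quad(T\subseteq R),\qquad\beta_V=\lambda'\ \text{ for all other cuts}. \tag{30}
$$

**Theorem 4.** *If $\ell>0$ on all pure states, then (30) defines a concurrence that is monotone on this space for suitable $\lambda,\lambda'$. If it does so for some $\lambda,\lambda'$, then $\ell\ge0$ on all pure states.*

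*Proof.* The second statement is Eq. (9) with pure $\omega$.

For the first, we use an elementary fact twice. Let $f$ and $g\ge0$ be continuous on a compact set, with $f>0$ wherever $g=0$. Then $f+\lambda g>0$ for all large $\lambda$.

For unit vectors $|u\rangle,|v\rangle$ of $R$, consider

$$
\sum_T\beta_{S\cup T}\big\|(|u\rangle\langle v|)_T\big\|^2=\sum_Tc_T\big\|(|u\rangle\langle v|)_T\big\|^2+\lambda\big(1-|\langle u|v\rangle|^2\big). \tag{31}
$$

Where the last bracket vanishes, this equals $\ell(u)>0$. Fix $\lambda$ so that (31) is always positive.

Party $i$ is a qubit, so for its measurements we need only $X=|a\rangle\langle a|-|b\rangle\langle b|$ with orthonormal $|a\rangle,|b\rangle$. The coefficient of $\lambda'$ in $g_i(X)$ is nonnegative, and it vanishes only if $\operatorname{Tr}_sX=\operatorname{Tr}_tX=0$. In that case $|b\rangle=U_s|a\rangle=U_t|a\rangle$ for unitaries on $s$ and on $t$.

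Orthogonality forces each of these unitaries to have opposite eigenvalues. Choosing bases and the phase of $|b\rangle$, we get $U_s=\sigma_z$ and $U_t=e^{\mathrm i\theta}\sigma_z$. Then $e^{\mathrm i\theta}$ is an eigenvalue of $\sigma_z\otimes\sigma_z$, hence a sign, which we absorb in the basis of $t$. Therefore

$$
X=|00\rangle\langle11|\otimes|u\rangle\langle v|+\text{h.c.},
$$

and $g_i(X)$ is twice the positive quantity (31). By the elementary fact, $g_i>0$ on all the required $X$ once $\lambda'$ is large.

For a party $j\ne i$, the cut $\{j\}$ contributes $\lambda'\|X\|^2$ to $g_j(X)$. For large $\lambda'$ this dominates all negative terms. Finally, every sign pattern in (1) has a minus sign at some $j\neq i$, so Eq. (5) gives $p_s\ge0$ for large $\lambda'$. Section III A completes the proof. ∎

Thus $\min\ell$ is the supremum of the constants $c$ for which $\ell-c$ yields a monotone. Take $n$ qudits, and let $\ell$ be the mean purity of their $\lfloor n/2\rfloor$-party subsets. Its minimum is $d^{-\lfloor n/2\rfloor}$ exactly when an absolutely maximally entangled state exists. That question is still being settled case by case [11].

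## VII. Summary

The sign condition of Ref. [2] is necessary and sufficient for any number of parties. Every concurrence that violates it increases in an explicit deterministic conversion, Eq. (8).

In bounded dimensions there are further monotones. Equation (11) guarantees monotonicity for any $N$ and is exact when the measuring party is large. It also gives the four-qubit threshold $-2.8$ and its value in every other dimension.

For four parties of dimension $d$, the monotones form the cone $\mathcal K(d/2)$ when $d=2$ or $d$ is even and large. We have not evaluated the constant $d_0$. For odd dimensions and the remaining even ones, we have only two-sided bounds. For general $N$, a complete answer in fixed dimensions would also decide the existence of absolutely maximally entangled states.
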